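# Many-body stability of a Bose gas in a resonantly shaken optical lattice: The confinement threshold with all bands and all collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that transverse confinement stabilizes interacting bosons in a deep, resonantly shaken one-dimensional or square lattice. We keep every Bloch band, transverse mode and photon order, and collisions among any number of atoms. Let $s$ be the lattice depth and $J=e^{-2\sqrt s}$ the tunneling scale, in recoil units, and fix a small $\eta>0$. For every trap frequency $\Omega\ge J^{1-\eta}$, and all large depths outside an exponentially small set, the finite-density ground state of the engineered double-well band survives for a time $\exp(s^{1-\eta})$. This exceeds every power of $1/J$. A golden-rule calculation for the one-dimensional lattice gives only a power-law lifetime at $\Omega\sim J$. It also shows that the known two-band stability criterion misses an open channel.

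## I. Introduction

Shaking an optical lattice slightly above its first band gap turns the lowest band into a double well in momentum space [1]. Collisions can then convert drive quanta into atomic motion. The method is useful only if this conversion is much slower than the dynamics in the engineered band.

Choudhury and Mueller studied the loss for a strictly one-dimensional gas [2] and for free transverse motion [3]. In Ref. [4], the work closest to this one, they found a critical trap frequency above which two-body loss vanishes. That conclusion rests on two Bloch bands, the rotating wave approximation (RWA) and Fermi's golden rule.

Related work covers Floquet scattering rates [5,6], parametric instabilities in Bogoliubov theory [7,8], and numerical two-band dynamics [9]. Pulsed driving has recently been shown to remove parametric instabilities within a single band [10]. Rigorous heating bounds [11,12] assume bounded local energies and a drive faster than all of them. Here the drive is resonant, and the axial spectrum, the transverse spectrum and the site occupations are all unbounded. We know of no earlier lifetime bound for this system.

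We remove all three approximations of Ref. [4] in the deep-lattice limit. The result concerns the exact many-body wave function, at finite density and for weak or strong correlations within the band.

Several ingredients are known. The normal form is a local Schrieffer-Wolff expansion [12,13]. The protection of $p$-band atoms by anharmonicity was identified by Isacsson and Girvin [14]. Exponential tails for ground-state occupations appear in Ref. [15], and we derive the version we need. The new steps are a non-resonance estimate that holds for each fixed trap frequency, and a norm that controls the whole transverse ladder down to $\Omega=J^{1-\eta}$.

Section II defines the model. Section III states the theorem and examines weaker confinement. The appendices contain the derivations.

## II. Model

We set $\hbar=E_R=1$ and take the lattice spacing to be $\pi$. There are $d=1$ or $2$ lattice directions, each periodic with $L$ sites. In the laboratory frame,

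$$
H(t)=\sum_{i=1}^N\Big\{\sum_{a=1}^d\big[-\partial_{z_{ia}}^2+s\sin^2(z_{ia}-z_0\cos\omega t)\big]+\Omega\,\mathcal N_i\Big\}+g\sum_{i<j}w(\mathbf r_i-\mathbf r_j). \tag{1}
$$

Here $\mathcal N_i$ counts the oscillator quanta of atom $i$ in the $3-d$ transverse directions. The potential $w$ is any even function with $0\le w\le1$ that vanishes for $|\mathbf r|>1$ and is at least $1/2$ for $|\mathbf r|\le1/s$. Its range can therefore be far below the width $s^{-1/4}$ of a lattice orbital. Equation (1) is the starting Hamiltonian of Ref. [4], with the contact interaction regularized.

### A. One-Dimensional Shaken Lattice

Let $E_\alpha(q)$, with $|q|\le\pi$, be the bands of $h=-\partial_z^2+s\sin^2z$, and let $W_\alpha$ be their widths. Put $e_\alpha=E_\alpha(\pi/2)$ and shift $h$ so that $e_0=0$. We drive at

$$\omega=e_1+\delta,\qquad\delta>0.$$

Appendix A defines localized orbitals $\phi_0,\phi_1$ and hopping amplitudes $t_\alpha\simeq W_\alpha/4$. The drive couples the orbitals with strength $\lambda=-\tfrac12sz_0\langle\phi_0|\sin2z|\phi_1\rangle$. With $\tan2\theta=2\lambda/\delta$, the dressed orbital is

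$$\phi(z,t)=\cos\theta\,\phi_0(z)+\sin\theta\,e^{-i\omega t}\phi_1(z).$$

For $\delta\gg W_1$ its dispersion is, up to a constant, $W(\cos q-b)^2$, where

$$
W=\frac{(t_0+t_1)^2\sin^22\theta\cos2\theta}{\delta},\qquad bW=t_0\cos^2\theta-t_1\sin^2\theta. \tag{2}
$$

We use $b$ to label the shaking amplitude. The band has one minimum for $b>1$, is quartic at $b=1$, and has two minima for $|b|<1$.

Let $U$ be the time-averaged interaction energy of two atoms that share a dressed orbital and the transverse ground state.

### B. Shaken Square Lattice

For $d=2$ the dressed orbital is $\phi(z_1,t)\phi(z_2,t)$. In either geometry we write

$$\mathcal E(\mathbf q)=W\sum_{a=1}^d(\cos q_a-b)^2-\text{const},$$

with the constant chosen so that the minimum over allowed momenta is zero.

## III. Stability Analysis

Fix $0<\eta\le1/4$ and define

$$J=e^{-2\sqrt s},\qquad\varepsilon=J^{\eta/8},\qquad T=\exp(s^{1-\eta}).$$

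For $\delta=J/\varepsilon$, every $b\in[-2,2]$ is attained by some $\theta\in(0,\pi/8)$, by continuity in Eq. (2). Then $\tan^2\theta\simeq t_0/t_1$ and $W\simeq4t_0t_1/\delta$, which equals $J\varepsilon$ up to powers of $s$.

**Theorem.** *Let $s_0$ be sufficiently large, depending only on $\eta$, and let*

$$\Omega\ge e^{-2(1-\eta)\sqrt{s_0}}. \tag{3}$$

*The following holds for all $s\in[s_0,s_0+1]$ outside a set of measure at most $e^{-\eta\sqrt{s_0}/4}$. Take $\delta=J/\varepsilon$ and any parameters with*

$$|b|\le2,\qquad3\le L\le T,\qquad1\le\bar n\le T,\qquad W/s\le U\bar n\le sW.$$

*(a) There are an atom number $N$ with $\bar n/3\le N/L^d\le3\bar n$, a real number $E$, and a normalized time-periodic state $\Psi_F(t)$. The exact solution with $\Psi(0)=\Psi_F(0)$ obeys*

$$\|\Psi(t)-e^{-iEt}\Psi_F(t)\|\le|t|/T^2. \tag{4}$$

*At all times, the momentum occupations of the dressed orbitals in $\Psi_F(t)$ satisfy*

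$$
\sum_{\mathbf q}\langle n_{\mathbf q}\rangle\ge(1-\sqrt\varepsilon)N,\qquad\sum_{\mathbf q}\mathcal E(\mathbf q)\langle n_{\mathbf q}\rangle\le(2U+\sqrt\varepsilon\,W)N. \tag{5}
$$

*(b) For $N\le s^8\bar n$, every state of the dressed band is stable. More precisely, there is a periodic isometry $\mathcal U(t)$ from the single-band space into the full space such that, for every normalized $\Phi$, the state $\mathcal U(t)e^{-i(H_{\rm eff}+cN)t}\Phi$ is within $|t|/T^2$ of the exact solution with the same initial value. Here $c$ is a constant and*

$$
H_{\rm eff}=\sum_{\mathbf q}\mathcal E(\mathbf q)n_{\mathbf q}+\frac U2\sum_jn_j(n_j-1)+Y. \tag{6}
$$

*The correction $Y$ is static, with $\|Y\|\le\sqrt\varepsilon\,W$ in the local norm (B1).*

The state in (a) is the dressed ground state of Eq. (6), with a very large cutoff on site occupations. Equation (4) keeps the entire wave function within $1/T$ of it up to time $T$. For $\bar n\gg s$ we have $U\ll W$, and Eq. (5) places almost all atoms near the band minima. This is the sense in which the state is a condensate; we do not claim long-range order. The theorem also covers the strongly correlated case $U\gg W$.

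Two mechanisms provide the protection. First, confinement and anharmonicity close every channel that stores up to about $s^{(1-\eta)/2}$ photons in higher bands or transverse motion. Second, transfer to the lower dressed band releases an energy of about $\delta$, which only a very large number of atoms can absorb together.

### A. One-Dimensional Shaken Lattice

To see what happens at weaker confinement, we use the golden rule with a contact interaction, as in Ref. [4]. This calculation is perturbative and is not part of the theorem.

Let the condensate have momentum $q_0$, filling $n$ and amplitude $\sigma$ in band 1. Two band-1 components can scatter into bands 0 and 2, with the anharmonic energy difference going into transverse motion. Appendix D gives the loss rate per atom as

$$
\Gamma\simeq\frac{nU^2\sigma^4}{16}\sum_{\beta=\pm}\sum_{\ell\ge0}\int_{-\pi}^{\pi}dq\,|c_\beta(q_0+q)|^2\,\delta_D\big(\Lambda_\beta(q)+2\ell\Omega\big), \tag{7}
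$$

where $\delta_D$ is the Dirac function and

$$\Lambda_\beta(q)=\bar E_\beta(q_0+q)+E_2(q_0-q)-2\bar E_+(q_0)-2\omega.$$

Here $\bar E_\pm$ are the two dressed bands and $c_\pm$ are their band-0 amplitudes. For $2W_1\le\delta\ll1$ and $nU\ll\Omega\le W_2/4$, this channel is always open, and to leading order

$$\Gamma\ge\frac{nU^2\sigma^4}{128\,\Omega}. \tag{8}$$

There are three consequences at this level of approximation.

1. **The exponent in Eq. (3) is optimal.** At $\Omega=J$, with the drive of the theorem and $n$ a power of $s$, the lifetime is below $J^{-2}$. Above $J^{1-\eta}$ it exceeds every power of $1/J$.
2. **Some depths must be excluded.** Equation (7) is positive whenever a multiple of $2\Omega$ falls in the range of $-\Lambda_+$, and this range moves with $s$.
3. **The criterion of Ref. [4] is insufficient.** It requires $\Omega$ to exceed the depth of the lower dressed band below the condensate. For $\delta=2W_1$ this depth is about $2.5W_1$. Equation (8) gives loss up to $W_2/4\simeq\sqrt s\,W_1$.

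### B. Shaken Square Lattice

For $d=2$ and $|b|<1$ the band has four minima. The theorem holds with the same condition (3) and the same lifetime bound, and the appendices treat both geometries together. We have derived the converse (8) only for $d=1$.

## IV. Conclusion

Transverse confinement protects the double-well band in the full many-body Hamiltonian. In a deep lattice the required trap frequency is set by the tunneling scale, up to an arbitrarily small change of exponent. Above it, and for most depths, the lifetime grows faster than any power of the tunneling time.

The result is asymptotic. We have not estimated $s_0$, and we make no claim for the depth $s=7$ used in Refs. [1,4]. The theorem gives a long finite lifetime rather than a vanishing loss rate, and it does not address state preparation.

## Appendix A: Derivation of the band estimates

Set

$$r=\lfloor s_0^{(1-\eta)/2}\rfloor,\qquad M=5r,\qquad\gamma=J/\varepsilon^5.$$

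Then $\Omega\ge\gamma/\varepsilon^3$ and $\delta/\gamma=\varepsilon^4$. We write $X\lesssim X'$ if $X\le AX'$ with $A=e^{o(\sqrt s)}$, uniformly in all other parameters. This absorbs every factor $s^{O(r)}$, while $A\varepsilon^c\to0$ for each fixed $c>0$.

### 1. Levels and widths

Let $h(q)$ act on the cell $|z|\le\pi/2$ with Bloch phase $q$. For a normalized eigenfunction of energy $o(s)$, the Agmon estimate [16] bounds $u$ and $u'$ by

$$\exp[-(1-\cos z-o(1))\sqrt s].$$

Since $|dE/dq|=2|\mathrm{Im}\,\bar uu'|$ at $z=\pi/2$, every such band has width $\lesssim J$.

We also use the semiclassical Birkhoff normal form [17]. For any $\zeta>0$ and $K$, the eigenvalues below $\hbar^\zeta$ of $-\hbar^2\partial^2+\sin^2z$ on $\mathbb R/\pi\mathbb Z$ equal a polynomial in $(2\alpha+1)\hbar$ and $\hbar$, up to a uniform error $O(\hbar^K)$. We apply this with $1/\hbar=y=\sqrt s$. The coefficients follow from the Mathieu expansion [18, Eq. 28.8.1]. For $\alpha\le M+1$,

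$$
e_\alpha=2\alpha y-\frac{\alpha(\alpha+1)}2-\frac{2\alpha^3+3\alpha^2+3\alpha}{16y}+O(\alpha^4/y^2). \tag{A1}
$$

Thus adjacent gaps are $2y(1+o(1))$, and $W_\alpha\lesssim J$ for these bands.

Equation (A1) may be differentiated twice in $y$. Indeed, perturbation theory bounds the third derivative of each isolated eigenvalue by a power of $y$. Interpolation then makes the first two derivatives of the $O(y^{-K})$ remainder smaller than any prescribed power of $1/y$, once $K$ is large.

The bands solve $\Theta(E)=2\cos q$. The Hill discriminant $\Theta$ is entire of order $1/2$, with simple zeros $e_n$, so

$$\Theta(E)=\Theta'(e_\alpha)(E-e_\alpha)\prod_{n\ne\alpha}\Big(1-\frac{E-e_\alpha}{e_n-e_\alpha}\Big).$$

Put $t_\alpha=1/|\Theta'(e_\alpha)|$. Since $\sum_{n\ne\alpha}|e_n-e_\alpha|^{-1}\lesssim1$, we obtain for $\alpha\le2$

$$E_\alpha(q)=e_\alpha-(-1)^\alpha2t_\alpha\cos q+O(AJ^2), \tag{A2}$$

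with the same accuracy for the $q$ derivative. By [18, Eq. 28.8.2],

$$t_0\simeq4\pi^{-1/2}s^{3/4}J,\qquad t_1\simeq8\sqrt s\,t_0,\qquad t_2\simeq4\sqrt s\,t_1.$$

### 2. Non-resonance

**Lemma 1.** *Outside a set of depths of the measure stated in the theorem,*

$$\Big|\sum_ie_{\alpha_i}+\nu\Omega-m\omega\Big|\ge\gamma. \tag{A3}$$

*This holds for all integers $|m|\le4r$ and $\nu\ge0$ and all finite lists $2\le\alpha_i\le M$, except the empty list with $\nu=0$.*

*Proof.* Since $4r\delta\ll\gamma$, it suffices to prove the bound $2\gamma$ with $e_1$ in place of $\omega$. Lists with $\sum\alpha_i>M$ satisfy it by Eq. (A1). So does the empty list with $m=0$, because $\Omega\gg\gamma$. At most $2^M(8r+1)\lesssim1$ choices of list and $m$ remain.

Fix one, and write

$$f=\sum_ie_{\alpha_i}-me_1=je_1-D,\qquad j=\sum_i\alpha_i-m,\qquad D=\sum_i(\alpha_ie_1-e_{\alpha_i}).$$

For the empty list, $|f'|\ge1$. Otherwise Eq. (A1) gives

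$$
\Big(\frac{f'}{e_1'}\Big)'=-\Big(\frac{D'}{e_1'}\Big)'=-\frac{1+o(1)}{16y^3}\sum_i\alpha_i(\alpha_i-1)(2\alpha_i+5).
$$

All terms have the same sign, and $j$ has dropped out. Hence $|f'|\ge\rho$ outside an interval of length $\lesssim\rho$.

Put $\Omega_1=\min(1,\Omega)$. On each of the at most two remaining intervals, $f$ is monotone and its range has length $\lesssim1$. It therefore meets $\lesssim1/\Omega_1$ of the windows $|f+\nu\Omega|<2\gamma$. Each window has a preimage of length $O(\gamma/\rho)$. Choosing $\rho=(\gamma/\Omega_1)^{1/2}$, the total excluded measure is $\lesssim\varepsilon^{3/2}$, which is below the stated bound. ∎

### 3. Locality

For a translation-invariant axial operator $X$, let $X_j$ be its block between cells $j$ apart, and put $\|X\|=\sum_j\|X_j\|_{\rm op}$. Suppose its Bloch fiber is analytic and bounded by $K$ for $|\mathrm{Im}\,q|\le1/s$, and bounded by $a$ for real $q$. Shifting the Fourier contour gives

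$$\|X_j\|_{\rm op}\le\min(a,Ke^{-|j|/s}). \tag{A4}$$

Periodizing to $L$ sites does not increase $\|X\|$.

Let $P_\alpha$ be the band projectors and $P_>=1-\sum_{\alpha\le M}P_\alpha$. The fiber $h(q)$ is similar to $(-i\partial+q/\pi)^2+s\sin^2z$, up to the energy shift. Consider the unit circles about $e_\alpha$ and the rays $e_M+1+xe^{\pm i\pi/4}$, $x\ge0$. On these contours, $|\mathrm{Im}\,q|\le1/s$ is a relative perturbation of size $O(s^{-1/2})$.

Contour integration and Eq. (A4) then give, for $\alpha\le M$,

$$
\|P_\alpha\|\le s^C,\qquad\|(h-e_\alpha)P_\alpha\|\lesssim J,\qquad\|e^{-\tau h}P_>\|\le s^Ce^{-\tau e_M}. \tag{A5}
$$

For the last bound, use the rays when $\tau\ge1/s$. For smaller $\tau$, use the lower bound on the real part of the fiber.

For $\alpha=0,1$, define $\phi_\alpha$ by multiplying the real $q=0$ eigenfunction by an even smooth cutoff and normalizing. The cutoff equals 1 for $|z|\le3/4$ and 0 for $|z|\ge\pi/4$. The two orbitals are orthogonal by parity.

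Since $1-\cos(3/4)>1/4$, each $\phi_\alpha$ is an approximate eigenfunction of every $h(q)$, with error $\lesssim J^{1/8}\le\varepsilon^4$. Let $p_\alpha$ project onto $\phi_\alpha$ in every cell. The gap and Eq. (A4) give $\|P_\alpha-p_\alpha\|\lesssim\varepsilon^4$. Set

$$I=p_0P_0+p_1P_1+(1-p_0-p_1)(1-P_0-P_1),\qquad G=I(I^\dagger I)^{-1/2}.$$

Then $G$ is unitary, $GP_\alpha G^\dagger=p_\alpha$ for $\alpha=0,1$, and $\|G-1\|\lesssim\varepsilon^4$.

## Appendix B: Derivation of the effective Hamiltonian

Apply $G$ and then $e^{i\omega tp_1}$ to every axial coordinate. We keep the names $h$, $P_\alpha$ and $P_>$ for the transformed operators. The Hamiltonian becomes $H_0+V(t)$, where $H_0$ is the one-body operator

$$H_0=\sum_{a=1}^d\Big(\sum_{\alpha=2}^Me_\alpha P_\alpha+hP_>\Big)_a+\Omega\mathcal N.$$

The projector $P$ onto its kernel is on-site. It selects bands 0 and 1 in each lattice direction, and the transverse ground state.

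### 1. Norms

Put $n_*=\lceil s^8\bar n\rceil$. A $k$-body kernel acts on the gas by summation over ordered $k$-tuples of distinct atoms. All our kernels are translation invariant. Let $X_{km}(x;x')$ be the block of the $k$-body part at harmonic $e^{-im\omega t}$, between lists $x,x'$ of cells. Define

$$\|X\|=\sum_{k,m}n_*^{k-1}L^{-d}\sum_{x,x'}\|X_{km}(x;x')\|_{\rm op}. \tag{B1}$$

The normalized sum over cells equals the sum with any one cell label held fixed.

In a commutator, only kernels that share an atom contribute. Fixing a shared cell label bounds each product by the product of the norms. Its weight is at most $n_*^{k+k'-2}$, and there are at most $(k'+1)^k$ overlap patterns. Thus

$$\|[S,X]\|\lesssim\|S\|\|X\|$$

whenever $S$ is at most $(r+1)$-body and $X$ is at most $s$-body.

This norm alone would overestimate the interaction, because atoms in a wide trap rarely meet. Put $\kappa=\min(1,\Omega)^{(3-d)/2}\ge J$, and let $X^{[\nu]}$ be the part of $X$ that adds $\nu$ transverse quanta. Define

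$$
\|X\|_\circ=\max\Big(\sup_\nu\|X^{[\nu]}\|,\ \kappa\|X\|\Big),\qquad
\|S\|_*=\inf_{S=S_a+S_b}\Big(\sum_\nu\|S_a^{[\nu]}\|+\kappa^{-1}\|S_b\|\Big).
$$

We have $\|X^{[\nu]}\|\le\|X\|$ and $\|S\|\le\|S\|_*$. Use convolution in $\nu$ for $S_a$ and the plain commutator bound for $S_b$. This gives

$$\|[S,X]\|_\circ\lesssim\|S\|_*\|X\|_\circ. \tag{B2}$$

### 2. Size of the perturbation

Let $\chi$ be the indicator of transverse separation at most 1, so that $w=\chi w\chi$. Let $\mathsf P_n$ project a pair onto $n$ total transverse quanta. The operator $\mathsf P_n\chi\mathsf P_n$ is diagonal in the basis of center-of-mass and relative oscillator states, taken with definite relative angular momentum when $d=1$.

Normalized Hermite and Laguerre functions are uniformly bounded, so $\|\chi\mathsf P_n\|_{\rm op}^2\le C\kappa$. Every block of $w^{[\nu]}=\sum_n\mathsf P_{n+\nu}w\mathsf P_n$ therefore has norm at most $C\kappa$. The lower bound on $w$ near the origin gives $g\kappa\lesssim U$. Hence

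$$\|gw\|_\circ\lesssim n_*U\lesssim W. \tag{B3}$$

The axial changes of frame commute with $\mathcal N$ and preserve this estimate.

Expand the drive in $z_0\lesssim\delta$. Let $V_1$ contain its linear term, the interaction, $-\delta p_1$, and the terms $(h-e_\alpha)P_\alpha$ with $\alpha\le M$. For $2\le l\le r$, let $V_l$ be the term of order $z_0^l$, and let $V_{r+1}$ be the rest. Then

$$\|V_l\|_\circ\le\gamma(A\varepsilon^4)^l. \tag{B4}$$

For $l\le r$, a term of order $l$ is at most $(l+1)$-body and has harmonics $|m|\le4l$. Commutators preserve both properties when orders are added.

### 3. Removing higher bands and transverse modes

On $k$-body kernels, write $P$ for $P^{\otimes k}$ and put $Q=1-P$. For Hermitian $B=\sum_mB_me^{-im\omega t}$, define

$$\mathcal O(B)=B-QBQ-PB_0P.$$

With $K_0=H_0-i\partial_t$, the equation $[K_0,S]=\mathcal O(B)$ has the anti-Hermitian solution

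$$
S=\Big(\sum_me^{-im\omega t}(H_0-m\omega)^{-1}QB_mP-\text{h.c.}\Big)-\sum_{m\ne0}e^{-im\omega t}\frac{PB_mP}{m\omega}. \tag{B5}
$$

**Lemma 2.** *If $B$ is at most $(r+1)$-body and has $|m|\le4r$, then $\|S\|_*\lesssim\|B\|_\circ/\gamma$.*

*Proof.* Insert $1=\sum_{\alpha\le M}P_\alpha+P_>$ for each outgoing axial coordinate. There are $s^{O(r)}$ patterns. The incoming state is the transverse vacuum, so the component $\nu$ has exactly $\nu$ outgoing quanta.

If a pattern contains no $P_>$, the resolvent is a number times a product of projectors. By Lemma 1, the denominators allowed by $Q$ have modulus at least $\gamma$. They form a progression in $\nu$ with step $\Omega$. Their reciprocals, summed in modulus over $\nu\le J^{-3}$, give at most $2/\gamma+C\sqrt s/\Omega\lesssim1/\gamma$.

If a pattern contains $P_>$, write the resolvent as $\int_0^\infty e^{-\tau(H_0-m\omega)}d\tau$. The integrand factorizes over coordinates. By Eq. (A5) and $e_M\ge4r\omega+1$, the resolvent multiplies the norm by $\lesssim(1+\nu\Omega)^{-1}$. The sum over $\nu\le J^{-3}$ is again $\lesssim1/\gamma$.

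Put all of $|\nu|>J^{-3}$ into $S_b$. The same integral gives $\|S_b\|\lesssim J^2\|B\|$, so

$$\kappa^{-1}\|S_b\|\lesssim\kappa^{-2}J^2\|B\|_\circ\le\|B\|_\circ.$$

The last term of Eq. (B5) has only $\nu=0$, and its denominators are at least $\omega$. ∎

Take $S=\sum_{l=1}^rS_l$ and expand $e^S(K_0+V)e^{-S}$ in commutators. Let $B^{(l)}$ be the sum of all order-$l$ terms other than $[S_l,K_0]$. It involves only $S_1,\dots,S_{l-1}$. Define $S_l$ from $B^{(l)}$ by Eq. (B5).

Unfolding this recursion gives at most $l^{O(l)}$ terms of order $l$. A term with $j\le l$ factors of $V$ contains $j-1$ commutators and $j-1$ applications of Lemma 2. Equations (B2) and (B4) therefore give, with a larger $A$,

$$\|B^{(l)}\|_\circ\le\gamma(A\varepsilon^4)^l,\qquad\|S_l\|_*\le(A\varepsilon^4)^l. \tag{B6}$$

At fixed $N$ and $L$, the operators $V$, $S$ and $[H_0,S]$ are bounded. Taylor's formula through $r$ commutators thus applies and yields

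$$
e^S(K_0+V)e^{-S}=K_0+Z(t)+R,\qquad R=X_1+\int_0^1(1-\tau)^re^{\tau S}X_2e^{-\tau S}d\tau. \tag{B7}
$$

The operators $X_{1,2}$ consist of terms of orders $r+1$ through $(r+1)^2$. They are at most $s$-body, and the same counting gives

$$\|X_{1,2}\|\le\kappa^{-1}\|X_{1,2}\|_\circ\le J^{-1}\varepsilon^{r/2}. \tag{B8}$$

The operator $Z=\sum_l[B^{(l)}-\mathcal O(B^{(l)})]$ preserves the range of $P^{\otimes N}$. There it equals the static Hamiltonian $H_2=\sum_lPB^{(l)}_0P$.

### 4. Removing the lower dressed bands

By Eq. (A2), the order-one part of $H_2$ has, in each direction, the one-body term

$$
\begin{pmatrix}0&\lambda\\\lambda&-\delta\end{pmatrix}+2\cos q\begin{pmatrix}-t_0&0\\0&t_1\end{pmatrix}. \tag{B9}
$$

It also contains the time-averaged interaction. This is on-site, because orbitals in different cells are at least $\pi/2$ apart. The errors from $G-1$ and from Eq. (A2) have norm $\lesssim\delta\varepsilon^4\lesssim\varepsilon^2W$.

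We repeat the construction of the last subsection. The new $H_0$ is the first matrix in Eq. (B9) minus its upper eigenvalue, summed over directions. The new $P$ projects onto $(\cos\theta,\sin\theta)$ in each direction. Both are on-site, and the denominators are nonzero multiples of $\delta/\cos2\theta$. Only $m=\nu=0$ occurs, so Lemma 2 holds with $\delta$ in place of $\gamma$.

The new order-one perturbation has norm $\lesssim J=\delta\varepsilon$. By Eq. (B6), the terms of order $l\ge2$ have norm at most $\delta(A\varepsilon^2)^l$. We obtain a static generator $S'$ with $\|S'\|\lesssim\varepsilon$, and a remainder $R'$ obeying the analogs of Eqs. (B7) and (B8).

Within the upper band, first order gives the Hubbard term and $-2bW\sum_a\cos q_a$. The off-diagonal hopping element is $(t_0+t_1)\sin2\theta\cos q_a$, so second order in the hopping gives $W\sum_a\cos^2q_a$.

The other second-order terms are $\lesssim JW/\delta=\varepsilon W$. Higher orders total $\lesssim\delta\varepsilon^3\lesssim\varepsilon W$. This proves Eq. (6), up to a multiple of $N$, with $Y$ at most $(r+1)$-body and $\|Y\|\lesssim\varepsilon W$.

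## Appendix C: Derivation of the lifetime bound

### 1. From local norms to operator norms

Let $\Pi_a$ project onto states with at most $an_*$ atoms in every cell, and put $\Pi=\Pi_1$. On the range of $\Pi$, the creation and annihilation operators of a $k$-body block contribute at most $(n_*+k)^k\le2n_*^k$, for $k\le s$. Thus

$$\|X\Pi\|_{\rm op}\le2L^dn_*\|X\|. \tag{C1}$$

If $X$ is at most $k$-body, the blocks touching a given cell have total norm at most $4kn_*\|X\|$ on this range.

We always have $N\le L^dn_*\le T^4$. Without the projector, each generator, remainder and effective Hamiltonian above has operator norm at most $2L^dN^s\|X\|\le e^{s^2}$.

Call an error *negligible* if it is at most $e^{-cs^7}$ for some fixed $c>0$. These operators preserve negligibility. Call a state *$a$-regular* if its distance from the range of $\Pi_a$ is negligible.

**Lemma 3.** *If $\Phi$ is $a$-regular with $a\le1/2$, then $e^{\tau S}\Phi$ is $(a+\frac14)$-regular for $|\tau|\le1$. The same holds for $S'$.*

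*Proof.* Let $\varphi(\tau)=e^{\tau\Pi S\Pi}\Pi_a\Phi$ and $f=e^{n_j/s}$. Only blocks touching cell $j$ fail to commute with $f$. Conjugation by $f$ multiplies each of them by at most $e$. Hence

$$\Big|\frac d{d\tau}\ln\|f\varphi\|\Big|\le Csn_*\|S\|=o(n_*/s).$$

Initially $\|f\varphi\|\le e^{an_*/s}$. The amplitude for $n_j>(a+\frac14)n_*$ is therefore at most $e^{-n_*/5s}$. This remains negligible after summing over cells.

The operator $S$ changes an occupation by at most $r+1<n_*/4$. So $(S-\Pi S\Pi)\varphi$ involves only this negligible tail. Duhamel's formula completes the proof. ∎

### 2. The ground state

Let $\Phi$ be a ground state of $\Pi(H_{\rm eff}-U\bar nN)\Pi$ on the range of $\Pi$ in the single-band Fock space. Choose it with definite $N$, and call its eigenvalue $E_g$.

For a site $j$, write this operator as $H_{\rm rest}+u(n_j)+F_j$, where

$$u(n)=\tfrac U2n(n-1)-U\bar nn.$$

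The term $F_j$ contains the blocks of $\mathcal E$ and $Y$ that touch $j$. Their total norm is at most $B=CWn_*\le Cs^{-7}Un_*^2$.

A trial state with site $j$ empty shows that $H_{\rm rest}\ge E_g$. Take the real part of the eigenvalue equation against $f^2\Phi$. This gives

$$0\ge\langle f\Phi,[u(n_j)-eB]f\Phi\rangle.$$

The bracket is at least $Un_*^2/200$ for $n_j\ge n_*/8$, and at least $-Un_*^2/200$ everywhere. It follows that $\|f\Phi\|^2\le2e^{n_*/4s}$. The probability that $n_j>n_*/4$ is then at most $2e^{-n_*/4s}$.

Thus $\Phi$ is $\frac14$-regular. In particular, it is an eigenvector of the untruncated $H_{\rm eff}$ up to a negligible error.

Next compare $\Phi$ with a coherent state of filling $\bar n$ at a minimum of $\mathcal E$, truncated by $\Pi$. Apart from $Y$ and negligible errors, the trial energy per site is $-U\bar n^2/2$. By Eq. (C1), $Y$ contributes $\lesssim\varepsilon W\bar n$ per site in either state. Completing the square in $u$ gives

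$$
L^{-d}\Big\langle\sum_{\mathbf q}\mathcal En_{\mathbf q}+\frac U2\sum_j\big(n_j-\bar n-\tfrac12\big)^2\Big\rangle_\Phi\le\frac U2\big(\bar n+\tfrac14\big)+A\varepsilon W\bar n. \tag{C2}
$$

Both terms on the left are nonnegative. Therefore

$$\big|N/L^d-\bar n-\tfrac12\big|\le\sqrt{\bar n+\tfrac14}+o(\bar n),$$

which implies $\bar n/3\le N/L^d\le3\bar n$. The kinetic energy per atom is at most $15U/8+3A\varepsilon W$.

### 3. Proof of the theorem

Let $\mathcal U(t)$ be $e^{-S(t)}e^{-S'}$ followed by the return to the laboratory frame. Put $\Psi_F(t)=\mathcal U(t)\Phi$.

By Lemma 3, the states $e^{-\tau S'}\Phi$ are $\frac12$-regular and the states $e^{-\tau S}e^{-S'}\Phi$ are $\frac34$-regular. Equation (C1) therefore applies to every term of $R'\Phi$ and $Re^{-S'}\Phi$, up to negligible errors. With Eq. (B8) and $E=E_g+(U\bar n+c)N$,

$$\|(H(t)-i\partial_t-E)\Psi_F(t)\|\le CL^dn_*J^{-1}\varepsilon^{r/2}+\text{negligible}.$$

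Now $\varepsilon^{r/2}=\exp[-(\eta/8+o(1))s^{1-\eta/2}]$, which is smaller than every fixed power of $1/T$. The right side is thus at most $T^{-2}$, and Duhamel's formula gives Eq. (4).

For Eq. (5), let $O$ be either one-body observable. The change of its expectation under a dressing is the integral over $\tau$ of the expectation of $[S,O]$, or of $[S',O]$, in a regular state. By Eq. (C1) it is $\lesssim L^dn_*\varepsilon\|O\|\lesssim\varepsilon N\|O\|$. The change due to $G$ obeys the same bound. The two observables have norms $O(1)$ and $O(W)$, so Eq. (5) follows from Eq. (C2).

If $N\le s^8\bar n$, then $\Pi=1$ on the whole $N$-atom space. The remainder bounds then hold in operator norm, and Duhamel's formula gives part (b). ∎

## Appendix D: Derivation of the scattering rate

For a contact interaction, the process of Sec. III A comes from the term

$$V_c\sum_ja_{2j}^\dagger a_{0j}^\dagger a_{1j}a_{1j},$$

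where the first index labels the band. The transverse center of mass is unchanged, and the relative motion gains an energy $2\ell\Omega$. All rotationally symmetric states of a two-dimensional oscillator have the same modulus at the origin, so $|V_c|$ does not depend on $\ell$. Harmonic orbitals give

$$\frac{V_c}U\simeq\frac{\int\phi_0\phi_2\phi_1^2\,dz}{\int\phi_0^4\,dz}=\frac1{4\sqrt2}.$$

The matrix element from the condensate to a given final pair has modulus $V_c\sigma^2|c_\beta|N/L$, to leading order in the drive. Each event removes two atoms. The golden rule then gives Eq. (7).

To obtain Eq. (8), keep only $\beta=+$. For $\delta\ge2W_1$ we have $|c_+|^2\ge1/2$ throughout the zone. The slope of $\bar E_+$ is $O(W_1)=o(W_2)$. By Eqs. (A1) and (A2), $\Lambda_+$ sweeps an interval of length $W_2(1+o(1))$ near $-1$, with slope at most $W_2$.

For $\Omega\le W_2/4$, the interior of this interval contains at least $W_2/8\Omega$ of the points $-2\ell\Omega$. Each gives at least two roots, and each root contributes at least $1/2W_2$. The sum of integrals in Eq. (7) is therefore at least $1/8\Omega$, which gives Eq. (8).
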